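\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Exs}[equation]{Examples}
\newtheorem{Rks}[equation]{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathrm G_2}
\newcommand{\sG}{\widetilde{\mathrm G}_2}
\newcommand{\sph}{\widetilde\phi}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\del}{\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

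\title{The homotopy classification of closed $\widetilde{\mathrm G}_2$ forms on 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of L\^e and Mayther, an oriented 7-manifold carries a closed (or coclosed) $\sG$-structure precisely when it is spin. This paper classifies these structures up to homotopy. On any spin 7-manifold, an oriented rank 3 bundle $C$ is shown to be the positive part of a $\sG$-structure if and only if $w_2(C)^3=0$, and a complete set of homotopy invariants is given. On compact manifolds, the homotopy classes with given characteristic classes and given associated $\G$-structure are counted, with weights that are trivial when $H^1(M;\Z_2)=0$. For closed manifolds satisfying this condition, and so for all closed simply connected ones, the result is an exact cohomological formula. The proofs rest on an enumeration of twisted quaternionic line bundles by normal bordism.
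\end{abstract}
\maketitle

\section{Introduction}

Consider the stable 3-form
\[
\theta^{123}-\theta^{145}-\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356}\in\textstyle\bigwedge^3(\R^7)^*,
\]
whose stabiliser is the split exceptional group $\sG\subset\SO(3,4)$. A $\sG$-structure on an oriented 7-manifold $M$ is a 3-form $\sph$ which has this shape in some oriented basis of each tangent space. Write $\cG(M)$ for the set of homotopy classes of $\sG$-structures. Mayther's $h$-principle \cite{M1} says that the closed $\sG$ 3-forms in any given de Rham class include into the space of all $\sG$-structures by a homotopy equivalence, and likewise for the Hodge dual 4-forms. Every statement below about $\cG(M)$ therefore holds equally for closed structures in a fixed degree 3 class, and for coclosed structures in a fixed degree 4 class.

The set $\cG(M)$ is non-empty if and only if $M$ is spin. This is due to L\^e \cite{Le} for closed $M$ and to Mayther \cite{M2} in general. Our aim is to determine the set itself.

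A $\sG$-structure $\sph$ reduces, uniquely up to homotopy, to the maximal compact subgroup $\SO(4)$. This gives a splitting $TM=C_{\sph}\oplus V_{\sph}$ into oriented bundles of ranks 3 and 4, on which the induced metric is positive and negative definite respectively. Since $\SO(4)$ also lies in the compact group $\G$, it gives a homotopy class $\gamma(\sph)$ of $\G$-structures too, and in particular a spin structure. For connected $M$, the homotopy classes of $\G$-structures with a given spin structure form a $\Z$-torsor if $M$ is closed \cite[Lem.~1.1]{CN}, and otherwise there is just one.

We begin with existence. The structures constructed in \cite{M2} have $C_{\sph}$ trivial. The first result identifies all the bundles that occur.

\begin{Thm}\label{exist}
Let $M$ be an oriented 7-manifold, possibly non-compact or with boundary, and let $C$ be an oriented rank 3 vector bundle over $M$. The following are equivalent:
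\begin{enumerate}
\item $M$ has a $\sG$-structure $\sph$ with $C_{\sph}\cong C$;
\item $M$ is spin and $C$ is isomorphic to a subbundle of $TM$;
\item $M$ is spin and $w_2(C)^3=0$.
\end{enumerate}
When they hold, the class $\gamma(\sph)$ in (1) can be prescribed arbitrarily.
\end{Thm}

Next we decide when two structures are homotopic. Fix a spin structure, with principal $\Spin(7)$-bundle $\cP$, and write $q$ for the spin characteristic class with $2q=p_1$. An automorphism $g$ of $\cP$ has a degree $\deg g\in H^3(M;\Z)$, namely the K\"unneth component of $q$ of its mapping torus over $S^1\times M$. Automorphisms of $V=V_{\sph}$ induce automorphisms of $\cP$, whose degrees form a subgroup $\Delta(V)$. If $\sph_0,\sph_1$ induce $\cP$ and $V_{\sph_0}\cong V_{\sph_1}\cong V$, then such an isomorphism also induces an automorphism of $\cP$. Its degree defines
\[
\delta(\sph_0,\sph_1)\in H^3(M;\Z)/\Delta(V).
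\]

\begin{Thm}\label{invariants}
Let $M$ be a connected 7-manifold with a spin structure, and consider the $\sG$-structures inducing it.
\begin{enumerate}
\item An oriented rank 4 bundle $V$ occurs as $V_{\sph}$ if and only if $p_1(V)+e(V)=q(M)$.
\item $\sph_0$ and $\sph_1$ are homotopic if and only if $V_{\sph_0}\cong V_{\sph_1}$, $\gamma(\sph_0)=\gamma(\sph_1)$ and $\delta(\sph_0,\sph_1)=0$.
\item For fixed $\sph_0$, every value of $\delta(\sph_0,\sph_1)$ occurs. If $M$ is closed, the classes $\gamma(\sph_1)$ occurring with a given value form one orbit of $3\Z$.
\end{enumerate}
\end{Thm}

Over a 7-manifold, $V$ is far from being determined by its characteristic classes. The main result accounts both for this ambiguity and for $\delta$. Let $M$ be compact, connected and spin, and let $w\in H^2(M;\Z_2)$ and $p\in H^4(M;\Z)$. Write $\cG(M;\gamma,w,p)$ for the set of classes with $\gamma(\sph)=\gamma$, $w_2(C_{\sph})=w$ and $p_1(C_{\sph})=p$. Put
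\begin{align*}
h(w)&=\big|\{z\in H^5(M;\Z_2): wz=0\}\big|\cdot\big|H^6(M;\Z_2)/wH^4(M;\Z_2)\big|,\\
\tau(w)&=\big|\{v\in H^4(M;\Z): 4v=0,\ wv=0\}\big|.
\end{align*}
Say that $y\in H_4(M,\del M;\Z)$ is \emph{$w$-represented} by a compact oriented smooth 4-manifold $X$ if $y=f_*[X]$ for some $f:(X,\del X)\to(M,\del M)$ with $f^*w=w_2(X)$.

If $\del M\ne\emptyset$, let $\kappa(w)=1$ and let $L(w,p)$ be the set of $w$-represented classes. If $M$ is closed, put
\[
\big(s(w),\kappa(w)\big)=\begin{cases}(16,48)&\text{if }w=0,\\ (8,12)&\text{if }w\ne0\text{ and }\Sq^1w\in wH^1(M;\Z_2),\\ (4,3)&\text{otherwise,}\end{cases}
\]
and let $L(w,p)$ be the set of classes $y$ which are $w$-represented by some $X$ such that
\begin{equation}\label{L}
3\sigma(X)=\pr{p_1(M)-p}{y}\qquad\text{and}\qquad \pr{4p-2p_1(M)}{y}\equiv0\pmod{s(w)},
\end{equation}
where $\sigma$ is the signature. Finally, a loop of structures based at $\sph$ gives a rank 3 bundle over $S^1\times M$, whose class $w_2$ has a K\"unneth component in $H^1(M;\Z_2)$. These components form a subgroup, and the \emph{weight} $\mu(\sph)$ is its index.

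\begin{Thm}\label{count}
Let $M$ be a compact, connected, spin 7-manifold and let $\gamma$ be a homotopy class of $\G$-structures on $M$. Let $(w,p)=(w_2(C),p_1(C))$, where $C$ is an oriented rank 3 bundle with $w_2(C)^3=0$. Then $L(w,p)$ is a subgroup of finite index, and
\[
\sum_{[\sph]\in\cG(M;\gamma,w,p)}\mu(\sph)=\frac{\kappa(w)\,h(w)^2\,\tau(w)}{[H_4(M,\del M;\Z):L(w,p)]}.
\]
For all other pairs $(w,p)$, the set $\cG(M;\gamma,w,p)$ is empty.
\end{Thm}

For closed $M$ with $H^1(M;\Z_2)=0$, everything can be expressed in cohomology. Write $\fP:H^2(-;\Z_{2^r})\to H^4(-;\Z_{2^{r+1}})$ for the Pontryagin square.

\begin{Thm}\label{explicit}
Let $M$ be a closed, connected, spin 7-manifold with $H^1(M;\Z_2)=0$. Put $b=\dim H^2(M;\Z_2)$ and $\tau=|\{v\in H^4(M;\Z):4v=0\}|$. Then $\cG(M;\gamma,w,p)$ is non-empty if and only if $p\equiv\fP(w)\pmod4$, and in that case
\[
|\cG(M;\gamma,w,p)|=\frac{N\,\tau}{[H_4(M;\Z):L]}.
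\]
Here $L$ consists of those $y$ which satisfy $\pr{z^2+wz}{y}=0$ for all $z\in H^2(M;\Z_2)$, together with the congruences in the table. In the middle row, $c\in H^2(M;\Z_4)$ is any lift of $w$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
&N&\text{congruences}\\ \hline
w=0&48\cdot4^b&\pr{p_1(M)-p}{y}\equiv0\ (48),\quad \pr py\equiv0\ (8)\\
w\ne0,\ \Sq^1w=0&3\cdot4^b&\pr{p_1(M)-p}{y}\equiv3\pr{\fP(c)}{y}\ (24),\quad \pr py\equiv0\ (2)\\
\Sq^1w\ne0&3\cdot4^{b-1}&\pr{p_1(M)-p}{y}\equiv0\ (3)
\end{array}
\]
\end{Thm}

For example, over each homotopy class of $\G$-structures there lie exactly 48 homotopy classes of closed $\sG$-structures on $S^7$, 204 on $S^2\times S^5$ and 768 on $\R P^7$. We stress that for $H^1(M;\Z_2)\ne0$, Theorem \ref{count} is a weighted count. We evaluate the individual weights only under the condition in Remarks \ref{rks}, which covers $\R P^7$.

The closest earlier work is as follows. Tangent 3-plane fields were studied by Thomas \cite{Th}. \v Cadek, Crabb and Sala\v c \cite{CCS} give cohomological existence criteria on 7-manifolds for structures defined by representations of $\mathrm U(2)$; their setting is close to that of Theorem \ref{exist} when $w_2(C)$ has an integral lift. Crowley and Goette \cite{CG} classify quaternionic line bundles on 2-connected rational homology 7-spheres, and relate such bundles to codimension 4 submanifolds. We use the twisted quaternionic line bundles of \cite{CCV}, and \S\ref{lines} enumerates them on every compact spin 7-manifold. The trichotomy $16,8,4$ for signatures goes back to Teichner's work on 4-manifolds with spin universal cover \cite{Te}; the form we need is proved in Lemma \ref{sig}.

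\section{Preliminaries}

Vector bundles carry metrics, and isomorphisms preserve metrics and orientations. If $M$ is closed and connected, $B\subset M$ denotes a closed ball and $M^\circ$ the complement of its interior. A connected 7-manifold which is not closed has the homotopy type of a complex of dimension at most 6. Homotopy groups of spheres and Lie groups are taken from \cite{To,Mi}.

\subsection{Elementary properties of $\sG$-structures}

Let $K=(\Sp(1)\times\Sp(1))/\pm1\cong\SO(4)$ act on $\R^7=\operatorname{Im}\HH\oplus\HH$ by
\[
[a,b]\cdot(x,y)=(ax\bar a,\,by\bar a).
\]
Then $K$ is both the stabiliser in $\G$ of the associative plane $\operatorname{Im}\HH$ and a maximal compact subgroup of $\sG$; see \cite{HL} and \cite[\S3]{M2}. Hence $\cG(M)$ is the set of homotopy classes of $K$-structures compatible with a fixed Riemannian metric.

Orient $\HH$ so that the self-dual and anti-self-dual 2-forms $\Lambda^+$ and $\Lambda^-$ are the representations $\operatorname{Ad}a$ and $\operatorname{Ad}b$. A $K$-structure is then an oriented rank 4 bundle $V$ together with an isomorphism from $W(V)=\Lambda^+V\oplus V$ to $TM$. In particular $C_{\sph}=\Lambda^+V_{\sph}$. The inclusions $K\subset\G\subset\Spin(7)$ give $W(V)$ a spin structure, and
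\begin{equation}\label{classes}
w_2(\Lambda^\pm V)=w_2(V),\qquad p_1(\Lambda^\pm V)=p_1(V)\pm2e(V),\qquad q(W(V))=p_1(V)+e(V).
\end{equation}
The first two identities are standard. The third follows from the second, because $H^4(B\SO(4);\Z)$ is torsion-free.

\subsection{A vanishing result for spin 7-manifolds}

\begin{Lem}\label{wu}
On any spin 7-manifold $M$, the classes $w_i(M)$ vanish for $i>0$, and $\Sq^2$ vanishes on $H^4(M;\Z_2)$.
\end{Lem}

\begin{proof}
Suppose that $M$ is closed. Its Wu classes vanish in degrees $1,2,3$ since $M$ is spin, and in higher degrees for dimensional reasons. This gives the first claim. For $x\in H^1(M;\Z_2)$ and $z\in H^4(M;\Z_2)$ it also gives
\[
x\Sq^2z=\Sq^2(xz)+\Sq^1(x^2z)=0,
\]
so $\Sq^2z=0$ by Poincar\'e duality.

In general we use doubling, as in \cite[\S2.2]{M2}. A mod 2 class vanishes if it vanishes on every compact codimension 0 submanifold $M_0$ of the interior of $M$. Such an $M_0$ is a retract of its double, which is closed and spin.
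\end{proof}

Since $q(M)\equiv w_4(M)\pmod 2$, it follows that $q(M)$ is even and that $p_1(M)$ is divisible by 4.

\subsection{Twisted quaternionic line bundles}\label{twisted}

An oriented rank 3 bundle $C$ defines a bundle of quaternion algebras $Q=\R\oplus C$. A \emph{$Q$-line bundle} is a bundle $E$ of rank one right $Q$-modules. Equivalently, it is an oriented rank 4 bundle with an isomorphism $\Lambda^+E\cong C$. Its endomorphism algebra is $Q_E=\R\oplus\Lambda^-E$. The degree of an automorphism of $E$ is the K\"unneth component in $H^3(M;\Z)$ of the Euler class of its mapping torus; it is additive under composition.

A pair $(E,E')$ of $Q$-line bundles has structure group $G=\Sp(1)^3/\pm1$. Here $[c,a,b]$ acts on $Q$, $E$, $E'$ and $V=\Hom_Q(E,E')$ by sending $y$ to $cy\bar c$, $ay\bar c$, $by\bar c$ and $by\bar a$ respectively. Thus $\Lambda^+V=\Lambda^-E$ and $\Lambda^-V=\Lambda^-E'$. The space $BG$ is an $\HH P^\infty\times\HH P^\infty$-bundle over $B\SO(3)$ with a section, so $H^4(BG;\Z)$ is torsion-free. Hence \eqref{classes} gives
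\begin{equation}\label{pair}
\begin{gathered}
p_1(\Lambda^-E)=p_1(C)-4e(E),\qquad e(V)=e(E')-e(E),\\
q(W(V))=p_1(C)-3e(E)-e(E').
\end{gathered}
\end{equation}
For fixed $E$, the functor $\Hom_Q(E,-)$ is an equivalence from $Q$-line bundles to $Q_E$-line bundles. It takes $E$ to $Q_E$, lowers Euler classes by $e(E)$ and preserves degrees. We call this \emph{rebasing at $E$}.

\subsection{Normal bordism}

Let $M$ be a compact, connected, spin 7-manifold, and put $w=w_2(C)$ and $p=p_1(C)$. For $A\subset M$, let $\Omega_k(M,A)$ be the bordism group of maps $f:(X^k,\del X)\to(M,A)$ equipped with a stable isomorphism $TX\oplus f^*C\cong f^*TM$. These are homotopy groups of the Thom spectrum of $C+\R^4-TM$. We use two standard facts about them; see \cite{Ko,CJ}.

First, there is an Atiyah--Hirzebruch spectral sequence
\[
\cE^2_{i,j}=H_i(M,A;\pi^s_j)\Longrightarrow\Omega_{i+j}(M,A),\qquad \pi^s_0,\dots,\pi^s_3=\Z,\ \Z_2,\ \Z_2,\ \Z_{24}.
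\]
Its edge homomorphism $\epsilon$ sends $(X,f)$ to $f_*[X]$. On row 1, $d_2$ is the transpose of $\Sq^2$ on the Thom spectrum, that is, of $z\mapsto\Sq^2z+wz$. On row 0 it is the same map preceded by reduction mod 2. On row 2 it is the same map followed by $\Z_2\hookrightarrow\Z_{24}$.

Second, write $S^U$ for the fibrewise one-point compactification of a vector bundle $U$. A \emph{stable section} of $S^U$ is a section of the fibrewise $\Omega^\infty\Sigma^\infty S^U$. Taking zero loci identifies the homotopy classes of stable sections of $S^Q$ and $S^C$ with $\Omega_3(M,\del M)$ and $\Omega_4(M,\del M)$ respectively. Restriction to $\del M$ corresponds to the boundary homomorphism. For closed $M$, restriction to $M^\circ$ corresponds to the map $\Omega_k(M)\to\Omega_k(M,B)=\Omega_k(M^\circ,\del B)$.

\begin{Lem}\label{PT}
If $\del M\ne\emptyset$, isomorphism classes of $Q$-line bundles correspond bijectively to elements $x\in\Omega_3(M,\del M)$, and the Euler class is Poincar\'e dual to $\pm\epsilon(x)$. Similarly, $Q$-line bundles on $\del M$ correspond to elements of $\Omega_2(\del M)$, with $Q$ corresponding to $0$. If $M$ is closed, the $Q$-line bundles on $M^\circ$ which extend over $M$ correspond to the image of $\Omega_3(M)\to\Omega_3(M,B)$.
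\end{Lem}

\begin{proof}
$Q$-line bundles are classified by sections of the $\HH P^\infty$-bundle of lines in $Q^\infty$. This contains the bundle of lines in $Q^2$, which is $S^Q$. The maps $S^4\to\HH P^\infty$ and $S^4\to\Omega^\infty\Sigma^\infty S^4$ are both 7-connected. They therefore induce bijections on homotopy classes of sections over 6-complexes, and surjections over 7-complexes. Finally, orthogonal projection of $(0,1)\in Q^2$ gives a section of the tautological bundle on $S^Q$. It vanishes transversally along the zero section and nowhere else, which identifies the Euler class.
\end{proof}

Automorphisms of the $Q$-line bundle $Q$ are sections of the unit sphere bundle of $Q$, which is $S^C$.

\begin{Lem}\label{aut}
The degrees of automorphisms of $Q$ form the Poincar\'e dual of $\epsilon(\Omega_4(M,\del M))$. If $M$ is closed, stabilisation maps the group
\[
I=\{[g|_{\del B}]:g\in\Aut(Q|_{M^\circ})\}\subset\pi_6(S^3)
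\]
isomorphically onto the kernel of $\pi_3^s=\Omega_3(B)\to\Omega_3(M)$.
\end{Lem}

\begin{proof}
The section $(1-t)+tg$ of the mapping torus of $g$ vanishes exactly where $t=\frac12$ and $g=-1$. So $\deg g$ is dual, up to sign, to $\epsilon$ of the stable class of $g$.

The map $\pi_i(S^3)\to\pi^s_{i-3}$ is bijective for $i\le5$. A stable section $x$ over a 6-complex can therefore be desuspended over the 5-skeleton, and the result extends to an honest section $g$ over the whole complex. The stable class of $g$ agrees with $x$ over the 5-skeleton, so the two have the same image under $\epsilon$. This settles the case $\del M\ne\emptyset$.

If $M$ is closed, apply this to $M^\circ$. There $g$ and $x$ differ by a class in $H^6(M^\circ;\pi_3^s)$. This class restricts to zero on $\del B$, because $\del B$ bounds in $M^\circ$. Hence $g|_{\del B}$ stabilises to $\del x$. Since $\pi_6(S^3)=\Z_{12}\to\pi_3^s$ is injective, the claim about $I$ follows from the exact sequence of $(M,B)$. For the same reason, $g$ extends over $M$ whenever $x$ does.
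\end{proof}

\section{Enumeration of twisted quaternionic line bundles}\label{lines}

This section determines which Euler classes $Q$-line bundles can have, and how many bundles have each. Throughout, $w=w_2(C)$ and $p=p_1(C)$.

\subsection{Existence}

\begin{Prop}\label{euler}
Let $M$ be any spin 7-manifold. A class $v\in H^4(M;\Z)$ is the Euler class of a $Q$-line bundle if and only if $wv=0$ in $H^6(M;\Z_2)$.
\end{Prop}

\begin{proof}
Necessity follows from Wu's formula $\Sq^2w_4(E)=w_2(E)w_4(E)$ and Lemma \ref{wu}. For sufficiency, assume that $M$ is connected.

Let $M$ be closed. By Lemma \ref{PT}, it suffices to show that the dual of $v$ in $\cE^2_{3,0}$ survives. Its image under $d_2$ is dual to $wv=0$. The only other differential is $d_3:\cE^3_{3,0}\to\cE^3_{0,2}$. If $w\ne0$ the target vanishes, since $d_2:\cE^2_{2,1}\to\cE^2_{0,2}$ is evaluation of $w$. If $w=0$, then $C-TM$ is spin, so the spectral sequence maps to that of the universal bundle over $B\Spin$. As $B\Spin$ is 3-connected, this map is zero on $\cE^3_{3,0}$ and bijective on $\cE^3_{0,2}$. Hence $d_3=0$.

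If $M$ is not closed, the only obstruction to lifting $v:M\to K(\Z,4)$ to the $\HH P^\infty$-bundle is the primary one, in $H^6(M;\pi_5(\HH P^\infty))=H^6(M;\Z_2)$. It suffices to show that it vanishes on each compact codimension 0 submanifold $M_0$ of the interior. Pull back $C$ and $v$ along the retraction from the double of $M_0$, and apply the closed case.
\end{proof}

\subsection{Signatures}

Let $M$ be compact, connected and spin, and put $H=H_4(M,\del M;\Z)$. If $\del M\ne\emptyset$, let $D(w,p)\subset H$ be the set of $w$-represented classes. If $M$ is closed, let $D(w,p)$ be the set of classes $y$ which are $w$-represented by some $X$ with $3\sigma(X)=\pr{p_1(M)-p}{y}$.

\begin{Lem}\label{edge}
We have $\epsilon(\Omega_4(M,\del M))=D(w,p)$. If $M$ is closed, the image of $(\epsilon,\del):\Omega_4(M,B)\to H\oplus\pi_3^s$ consists of the pairs
\begin{equation}\label{k}
(y,k\nu),\qquad k=\tfrac12\big(3\sigma(X)-\pr{p_1(M)-p}{y}\big),
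\end{equation}
where $y$ is $w$-represented by $X$, and $\nu$ is a fixed generator of $\pi^s_3$.
\end{Lem}

\begin{proof}
The condition $f^*w=w_2(X)$ says that the stable bundle $\zeta=TX+f^*C-f^*TM$ is spin. By taking connected sums we may assume that $X$ is connected. If $\del M\ne\emptyset$, we may also assume that $\del X\ne\emptyset$, by moving a disc of $X$ into $\del M$ and deleting it. Then $X$ has the homotopy type of a 3-complex, so $\zeta$ is spin exactly when it is trivial. This proves the lemma in that case.

Let $M$ be closed, and arrange that $f$ sends a disc of $X$ into $B$. If $\zeta$ is spin, it is trivial off this disc. The obstruction in $\pi_3(\SO)=\Z$ to extending any such trivialisation is $\pm\frac12\pr{p_1(\zeta)}{[X]}$, with a universal sign \cite{MK}. By the signature theorem this is $\pm k$. The complement of the disc therefore defines an element of $\Omega_4(M,B)$, whose boundary is the image of $\pm k$ under the surjection $J:\pi_3(\SO)\to\pi_3^s$. Every element arises in this way: its framed boundary is framed bordant to a framed 3-sphere, which can then be capped off. This proves \eqref{k}.

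By exactness, $y\in\epsilon(\Omega_4(M))$ if and only if $X$ can be chosen with $24\mid k$. Connected sum with a K3 surface of either orientation changes $k$ by $\pm24$, so we can then arrange that $k=0$.
\end{proof}

\begin{Lem}\label{sig}
Let $M$ be closed. In the spectral sequence for $\Omega_*(M)$, the group $\cE^4_{0,3}$ has order $3s(w)/2$. The signatures of the manifolds which $w$-represent a given class, if there are any, form a coset of $s(w)\Z$.
\end{Lem}

\begin{proof}
The signatures of the manifolds which $w$-represent $0$ form a group $s\Z$ containing $16\Z$, and those for any other represented class form a coset of it. The group $\cE^4_{0,3}$ is the quotient of $\pi_3^s$ by the boundaries of the elements of $\Omega_4(M,B)$ of filtration at most 3, that is, of $\ker\epsilon$. By \eqref{k} it has order $3s/2$. It remains to show that this order is 24, 12 or 6 in the three cases defining $s(w)$.

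If $w=0$, comparison with $B\Spin$ as above shows that the differentials $d_2$ and $d_3$ into position $(0,3)$ vanish. The order is then 24.

If $w\ne0$, then $d_2:\cE^2_{2,2}\to\cE^2_{0,3}$ is non-zero and $\cE^3_{0,3}=\Z_{12}$. To find $d_3:\cE^3_{3,1}\to\cE^3_{0,3}$, we compare with the spectral sequence of the universal bundle over $B\SO$, which converges to oriented bordism. There too $\cE^3_{0,3}=\Z_{12}$, and the comparison map is bijective on this group.

Over $B\SO$, the differentials $d_2$ and $d_3$ vanish on $\cE^2_{4,0}$, since $\Sq^2w_2+w_2^2=0$ and $H_1(B\SO;\Z_2)=0$. As $\Omega_3^{\SO}=0$, the differential $d_4$ identifies $\cE^4_{0,3}$ with the cokernel of $\Omega_4^{\SO}\to H_4(B\SO;\Z)$. Now $H^4(B\SO;\Z)=\Z p_1$ and $H^5(B\SO;\Z)=\Z_2$. Hence $H_4(B\SO;\Z)\cong\Z\oplus\Z_2$, with first coordinate $p_1$. The generator $\mathbb CP^2$ of $\Omega_4^{\SO}$ has first coordinate $\pm3$, so the cokernel has order 6. Thus $d_3$ is non-zero on $H_3(B\SO;\Z_2)=\Z_2$, a group detected by $w_3=\Sq^1w_2$.

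By naturality, $d_3z=6\pr{\Sq^1w}{z}\in\Z_{12}$ over $M$. Here $z$ ranges over the kernel of $d_2$ in $H_3(M;\Z_2)$, which is the annihilator of $wH^1(M;\Z_2)$. So $d_3=0$ exactly when $\Sq^1w\in wH^1(M;\Z_2)$, as required.
\end{proof}

\subsection{The number of line bundles}

Put $m=3s(w)/4$ if $M$ is closed, and $m=1$ otherwise.

\begin{Prop}\label{number}
Let $M$ be a compact, connected, spin 7-manifold. Let $E$ be a $Q$-line bundle and put $D=D(w,p-4e(E))$. Then $D$ has finite index in $H$, and is Poincar\'e dual to the group of degrees of automorphisms of $E$. The number of isomorphism classes of $Q$-line bundles with Euler class $e(E)$ is
\[
\frac{m\,h(w)}{[H:D]}.
\]
\end{Prop}

\begin{proof}
After rebasing at $E$ we may assume that $E=Q$. The statement about degrees is then given by Lemmas \ref{aut} and \ref{edge}.

Consider the spectral sequence for $\Omega_*(M,\del M)$. The differentials $d_2,d_3,d_4$ out of position $(4,0)$ land respectively in
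\[
\ker\big(d_2:\cE^2_{2,1}\to\cE^2_{0,2}\big),\qquad \operatorname{coker}\big(d_2:\cE^2_{3,1}\to\cE^2_{1,2}\big),\qquad \cE^4_{0,3}.
\]
Their cokernels in these groups are $\cE^\infty_{2,1}$, $\cE^\infty_{1,2}$ and $\cE^\infty_{0,3}$. The product of the orders of their images is $[H:D]$, which is therefore finite. Both displayed maps $d_2$ are cap product with $w$, so by duality the orders of the first two groups have product $h(w)$. Hence
\begin{equation}\label{product}
|\cE^\infty_{2,1}|\,|\cE^\infty_{1,2}|\,|\cE^\infty_{0,3}|=\frac{h(w)\,|\cE^4_{0,3}|}{[H:D]}.
\end{equation}
If $\del M\ne\emptyset$, column 0 vanishes. The left side is the order of $\ker\epsilon\subset\Omega_3(M,\del M)$, and Lemma \ref{PT} finishes the proof.

Let $M$ be closed. By Lemma \ref{PT}, the $Q$-line bundles with zero Euler class have exactly $|\cE^\infty_{2,1}|\,|\cE^\infty_{1,2}|$ different restrictions to $M^\circ$. Let $F$ be one of these bundles. By clutching, the bundles whose restriction is isomorphic to $F|_{M^\circ}$ are parametrised by $\pi_6(S^3)/I_F$, where $I_F$ is the group of boundary values of automorphisms of $F|_{M^\circ}$.

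Now rebase at $F$. Lemma \ref{aut} and \eqref{k} show that $|I_F|$ depends only on $w_2(\Lambda^-F)=w$ and $p_1(\Lambda^-F)=p$. Thus $|I_F|=|I_Q|=24/|\cE^\infty_{0,3}|$, and $\pi_6(S^3)/I_F$ has order $\frac12|\cE^\infty_{0,3}|$. The required number is therefore half of \eqref{product}. By Lemma \ref{sig}, $\frac12|\cE^4_{0,3}|=m$.
\end{proof}

\section{Existence of $\sG$-structures with prescribed positive bundle}

This section proves Theorem \ref{exist}. Fix a spin structure $\cP$. The $K$-structures and $\G$-structures inducing $\cP$ come from sections of $\cP/K$ and $\cP/\G$, and the latter bundle has fibre $S^7$. When $M$ is closed and connected, the $\Z$-action on classes of $\G$-structures is given by modifying a section over $B$ by an element of $\pi_7(S^7)$.

\begin{Lem}\label{shift}
Let $M$ be closed and connected. There is a class $\lambda\in\pi_7(\Spin(7)/K)$ such that modifying $\sph$ by $\lambda$ over $B$ raises $\gamma(\sph)$ by 1 and preserves the isomorphism class of $C_{\sph}$.
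\end{Lem}

\begin{proof}
Let $K_0=\{[1,b]\}\subset K$. Then $\G/K_0$ is the Stiefel manifold $V_2(\R^7)$. This is an $S^5$-bundle over $S^6$ with Euler number 2, so $|\pi_6(\G/K_0)|\le2$. The boundary map $\pi_7(S^7)\to\pi_6(\G/K_0)$ of the fibration $\Spin(7)/K_0\to S^7$ factors through $\pi_6(\G)=\Z_3$, and so it vanishes. The generator of $\pi_7(S^7)$ therefore lifts to $\pi_7(\Spin(7)/K_0)$. Let $\lambda$ be the image of a lift.

Make the structure constant over $B$, in a trivialisation of $\cP$, and insert $\lambda$. Since $K_0$ acts trivially on $\operatorname{Im}\HH$, the constant framing of $C_{\sph}$ over $\del B$ extends over $B$ for the new structure too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We may assume that $M$ is connected. Put $w=w_2(C)$. Clearly (1) implies (2). Assume (2). By Lemma \ref{wu}, the rank 4 complement of $C$ has total Stiefel--Whitney class $(1+w+\Sq^1w)^{-1}$. Its degree 6 part must vanish, so
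\[
0=w^3+(\Sq^1w)^2=w^3+\Sq^2(w^2)=w^3.
\]

Now assume (3), and choose any spin structure. The class $v=p_1(C)-q(M)$ reduces mod 2 to $w^2$, so $wv=0$. By Proposition \ref{euler}, there is an oriented rank 4 bundle $V$ with $\Lambda^+V\cong C$ and $e(V)=v$. By \eqref{classes},
\[
q(W(V))=p_1(C)-e(V)=q(M).
\]
The map $q:B\Spin(7)\to K(\Z,4)$ is 8-connected, because $\pi_i(\Spin(7))=0$ for $i=4,5,6$. Hence $W(V)\cong TM$ as spin bundles, which proves (1) with the chosen spin structure. If $M$ is not closed, the spin structure determines $\gamma$. If $M$ is closed, Lemma \ref{shift} lets us reach every $\gamma$ with that spin structure.
\end{proof}

\section{Homotopic $\sG$-structures}\label{homotopic}

This section proves Theorem \ref{invariants}. Let $M$ be connected, with spin structure $\cP$, and put $\Gamma=\pi_0\Aut(\cP)$.

By Theorem \ref{exist} with $C$ trivial, $M$ has orthonormal vector fields $e_1,e_2$. The path $\cos t+\sin t\,e_1e_2$ in the Clifford bundle then joins $1$ to $-1$ in $\Aut(\cP)$. So the two lifts of a $K$-structure to $\cP$ are homotopic, and no sign ambiguity arises in the definition of $\delta$.

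If $M$ is closed, $\Gamma$ acts on the $\Z$-torsor of $\G$-structures and preserves differences. It therefore acts by translations, through a homomorphism $\chi:\Gamma\to\Z$.

\begin{Lem}\label{gauge}
The homomorphism $\deg:\Gamma\to H^3(M;\Z)$ is surjective. If $M$ is not closed, it is bijective. If $M$ is closed, $\chi$ maps its kernel isomorphically onto $3\Z$. In either case $\Gamma$ is abelian.
\end{Lem}

\begin{proof}
The homotopy fibre of $q:B\Spin(7)\to K(\Z,4)$ is 7-connected, with $\pi_8=\pi_7(\Spin(7))=\Z$. The induced fibration of mapping spaces gives an exact sequence
\[
H^7(M;\Z)\longrightarrow\Gamma\xrightarrow{\ \deg\ }H^3(M;\Z)\longrightarrow0.
\]
The first group vanishes unless $M$ is closed. In that case, the composite of the first map with $\chi$ is $\pi_7(\Spin(7))\to\pi_7(S^7)$. This is multiplication by $\pm3$, since $\pi_6(\G)=\Z_3$ and $\pi_6(\Spin(7))=0$. In particular, $(\deg,\chi)$ is injective.
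\end{proof}

\begin{proof}[Proof of Theorem \ref{invariants}]
Part (1) follows from \eqref{classes}, since $q$ classifies $\Spin(7)$-bundles over $M$.

Fix $V$ as in (1). The homotopy classes of spin isomorphisms $W(V)\to TM$ form a $\Gamma$-torsor. A bundle over $[0,1]\times M$ is a product, so two such isomorphisms define homotopic $K$-structures exactly when they differ, up to homotopy, by an automorphism of $V$. The classes with $V_{\sph}\cong V$ thus form a torsor for $\Gamma/\Gamma_V$, where $\Gamma_V$ is the image of $\Aut(V)$.

By definition $\deg\Gamma_V=\Delta(V)$. If $M$ is not closed, Lemma \ref{gauge} gives $\Gamma/\Gamma_V\cong H^3(M;\Z)/\Delta(V)$. If $M$ is closed, then $\chi(\Gamma_V)=0$, because $K\subset\G$. There is then an exact sequence
\[
0\longrightarrow\Z\longrightarrow\Gamma/\Gamma_V\longrightarrow H^3(M;\Z)/\Delta(V)\longrightarrow0,
\]
in which a generator of $\Z$ shifts $\gamma$ by 3. In both cases the map to $H^3(M;\Z)/\Delta(V)$ computes $\delta$. Parts (2) and (3) follow.
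\end{proof}

\section{Enumeration of $\sG$-structures}

This section proves Theorems \ref{count} and \ref{explicit}, by writing $V_{\sph}$ in terms of two $Q$-line bundles.

\subsection{The general formula}

\begin{proof}[Proof of Theorem \ref{count}]
The last sentence of the theorem follows from Theorem \ref{exist}. So let $C$ be as in the statement, and let $\cP$ be the spin structure of $\gamma$.

\smallskip\emph{Step 1: markings.} Call a spin structure on $C\oplus C_{\sph}$ a \emph{marking} of $\sph$. Markings exist exactly when $w_2(C_{\sph})=w$, and they then form a torsor for $H^1(M;\Z_2)$. They can be transported along homotopies. Transport around a loop adds the K\"unneth component used to define $\mu$. Hence there are $\mu(\sph)$ marked homotopy classes over $[\sph]$. The sum in the theorem is therefore the number $n(\gamma)$ of marked classes with invariants $\gamma$ and $p$.

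Suppose that $M$ is closed. As $\Spin(7)/K$ is simply connected, a homotopy between sections equal to the base point over $B$ can be deformed, relative to its ends, to be constant over $B$. Moreover, markings are determined by their restrictions to $M^\circ$. So modification over $B$ defines an action of $\pi_7(\Spin(7)/K)$ on marked classes. Lemma \ref{shift} now gives $n(\gamma+1)=n(\gamma)$.

\smallskip\emph{Step 2: reduction to line bundles.} The preimage of $\SO(3)\times\SO(3)$ in $\Spin(6)$ is $(\Sp(1)\times\Sp(1))/\pm1$. A marking is therefore a lift of the structure group of $(C,V_{\sph})$ along the double cover
\[
G\longrightarrow\SO(3)\times K,\qquad[c,a,b]\longmapsto(\operatorname{Ad}c,[a,b]).
\]
By \S\ref{twisted}, this is a pair $(E,E')$ of $Q$-line bundles with $V_{\sph}=\Hom_Q(E,E')$.

Put $v=e(E)$ and $v'=e(E')$. By \eqref{pair} and Theorem \ref{invariants}(1), a pair arises from a structure with $p_1(C_{\sph})=p$ if and only if
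\[
4v=0\qquad\text{and}\qquad v'=p-q(M)-3v.
\]
In that case $wv'=w^3+wv=wv$. By Proposition \ref{euler}, both $E$ and $E'$ exist precisely when $wv=0$. So there are $\tau(w)$ possible values of $v$. For each of them,
\[
p-4v=p\qquad\text{and}\qquad p-4v'=2p_1(M)-3p.
\]
Put $D=D(w,p)$ and $D'=D(w,2p_1(M)-3p)$. By Proposition \ref{number}, the number of isomorphism classes of pairs $(E,E')$ is
\begin{equation}\label{pairs}
\frac{\tau(w)\,m^2\,h(w)^2}{[H:D]\,[H:D']}.
\end{equation}

\smallskip\emph{Step 3: the classes belonging to one pair.} As in \S\ref{homotopic}, the marked classes with a given pair $(E,E')$ form a torsor for the quotient of $\Gamma$ by the image of $\Aut(E)\times\Aut(E')$. Apply \eqref{pair} to mapping tori. It shows that the image of $(g,g')$ has degree $-3\deg g-\deg g'$. By Proposition \ref{number}, these degrees form the Poincar\'e dual of $3D+D'$.

If $\del M\ne\emptyset$, Lemma \ref{gauge} shows that each pair contributes $[H:3D+D']$ marked classes. If $M$ is closed, each pair contributes this many orbits of $\ker(\deg)\cong\Z$. Each orbit has exactly one member whose $\G$-class lies in $\{\gamma,\gamma+1,\gamma+2\}$, so by Step 1 the total number of orbits is $3n(\gamma)$. Since $m^2/3=\kappa(w)$ for closed $M$, in both cases \eqref{pairs} gives
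\[
n(\gamma)=\kappa(w)\,h(w)^2\,\tau(w)\,\frac{[H:3D+D']}{[H:D]\,[H:D']}.
\]
Let $L=\{y\in D:3y\in D'\}$. Multiplication by 3 induces an isomorphism $D/L\cong(3D+D')/D'$. Thus $L$ has finite index, and the last fraction equals $1/[H:L]$.

\smallskip\emph{Step 4: identification of $L$.} If $\del M\ne\emptyset$, then $D=D'$, and so $L=D=L(w,p)$. Let $M$ be closed, and let $y\in D$ be $w$-represented by $X$ with $3\sigma(X)=\pr{p_1(M)-p}{y}$. Three copies of $X$ represent $3y$. By Lemma \ref{sig}, the signatures of the representatives of $3y$ form the coset $\pr{p_1(M)-p}{y}+s(w)\Z$. By definition, $3y\in D'$ if and only if this coset contains $\pr{3p-p_1(M)}{y}$. This is the congruence in \eqref{L}, so $L=L(w,p)$.
\end{proof}

\begin{Rks}\label{rks}
(1) Changing a marking by $a\in H^1(M;\Z_2)$ tensors $E$ and $E'$ with the corresponding real line bundle. This adds $a^4+a^2w+a\Sq^1w$ to $w_4(E)$. If that class is non-zero for every $a\ne0$, then all the weights equal $|H^1(M;\Z_2)|$, and Theorem \ref{count} gives the unweighted number as well.

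(2) If $M$ is compact and $H^1(M;\Z_2)=0$, every automorphism of $V$ lifts to $(E,E')$. Step 3 then identifies the group $\Delta(V)$ of Theorem \ref{invariants} with the Poincar\'e dual of $3D+D'$.
\end{Rks}

\subsection{Closed manifolds with $H^1(M;\Z_2)=0$}

\begin{Lem}\label{realise}
Let $M$ be as in Theorem \ref{explicit}. A pair $(w,p)$ equals $(w_2(C),p_1(C))$ for some oriented rank 3 bundle $C$ if and only if $p\equiv\fP(w)\pmod4$.
\end{Lem}

\begin{proof}
Necessity is the classical relation $\fP(w_2)\equiv p_1\pmod 4$ in rank 3; see \cite{DW}. Conversely, if $w=0$ then $p=-4v$ for some $v$. Proposition \ref{euler} gives an untwisted quaternionic line bundle $E$ with $e(E)=v$, and we take $C=\Lambda^-E$.

Let $w\ne0$. The homotopy fibre of $(w_2,p_1):B\SO(3)\to K(\Z_2,2)\times K(\Z,4)$ is 2-connected, with $\pi_3=\Z_4$, $\pi_4=0$ and $\pi_5=\Z_2$. The universal first obstruction to lifting lies in the kernel of
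\[
H^4\big(K(\Z_2,2)\times K(\Z,4);\Z_4\big)=\Z_4\,\fP(\iota_2)\oplus\Z_4\,\iota_4\longrightarrow H^4(B\SO(3);\Z_4).
\]
This kernel is generated by $\fP(\iota_2)-\iota_4$, so the first obstruction vanishes for $(w,p)$. The next lies in $H^6(M;\Z_2)=0$. Hence a bundle $C^\circ$ with the required classes exists over $M^\circ$. If it is trivial on $\del B$, it extends and we are done.

Otherwise, consider normal bordism over $M^\circ$ twisted by $C^\circ$, and put $Q^\circ=\R\oplus C^\circ$. Since $\Omega_2(\del B)=\pi_2^s=\Z_2$, there are exactly two $Q^\circ$-line bundles on $\del B$. One of them has trivial $\Lambda^-$, because $C^\circ\oplus\R^3$ is spin there. It is not $Q^\circ$, for $\Lambda^-Q^\circ\cong C^\circ$. So it corresponds to the generator of $\pi_2^s$.

As $w\ne0$, this generator is hit by $d_2:\cE^2_{2,1}\to\cE^2_{0,2}$ in the spectral sequence for $\Omega_*(M^\circ)$. It is therefore the boundary of some $x\in\Omega_3(M^\circ,\del B)$ with $\epsilon(x)=0$. Let $E$ correspond to $x$ under Lemma \ref{PT}. Then $e(E)=0$, so $\Lambda^-E$ has classes $(w,p)$. It is trivial on $\del B$, and hence extends over $M$.
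\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Here $H^6(M;\Z_2)=0$, so $w^3=0$ automatically. The criterion for non-emptiness follows from Theorem \ref{exist} and Lemma \ref{realise}. In Theorem \ref{count}, all weights are 1 and $\tau(w)=\tau$. Also $h(0)=2^b$, while $h(w)=2^{b-1}$ for $w\ne0$. Thus $\kappa(w)h(w)^2=N$, and it remains to show that $L(w,p)=L$.

By \eqref{k}, the $w$-represented classes form $\epsilon(\Omega_4(M,B))$. In the spectral sequence of $(M,B)$, both column 0 and $\cE^2_{1,2}$ vanish. So $y$ is $w$-represented if and only if $d_2y=0$, that is, if and only if $\pr{z^2+wz}{y}=0$ for all $z\in H^2(M;\Z_2)$.

Let $(X,f)$ represent such a class. By Lemma \ref{sig}, the first condition in \eqref{L} can be met by some representative if and only if
\begin{equation}\label{cong}
\pr{p_1(M)-p}{y}\equiv3\sigma(X)\pmod{3s(w)}.
\end{equation}
Recall that $w_2(X)$ has an integral lift $c_0$, and that $\sigma(X)\equiv\pr{c_0^2}{[X]}\pmod8$ by van der Blij's lemma. Recall also that $p_1(M)$ is divisible by 4.

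\smallskip\emph{Case 1: $w=0$.} By Rokhlin's theorem, \eqref{cong} says that 48 divides $\pr{p_1(M)-p}{y}$. Given this, the second condition in \eqref{L} says that 16 divides $2\pr py$.

\smallskip\emph{Case 2: $w\ne0$ and $\Sq^1w=0$.} Write $f^*c=c_0+2d$ in $H^2(X;\Z_4)$, with $d\in H^2(X;\Z_2)$. By the quadratic property of $\fP$ and Wu's formula,
\[
\fP(f^*c)=c_0^2+4\big(w_2(X)d+d^2\big)=c_0^2\quad\text{in }H^4(X;\Z_8).
\]
So $\sigma(X)\equiv\pr{\fP(c)}{y}\pmod8$, and \eqref{cong} is the congruence mod 24 in the table. The second condition in \eqref{L} says that $\pr py$ is even.

\smallskip\emph{Case 3: $\Sq^1w\ne0$.} Here $\sigma(X)\equiv\pr{\fP(w)}{y}\equiv\pr py\pmod4$. So \eqref{cong} holds automatically mod 4, and only the congruence mod 3 remains. The second condition in \eqref{L} always holds.
\end{proof}

We end with some examples. In each, the class $\gamma$ is fixed.

\begin{Exs}\leavevmode
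\begin{enumerate}
\item On $S^7$, only $(w,p)=(0,0)$ occurs, and there are 48 classes.
\item On $S^2\times S^5$ we have $b=1$ and $H_4=H^4=0$. There are 192 classes with $w=0$ and 12 with $w\ne0$, making 204 in all.
\item On $S^3\times S^4$, the class $p$ is $4k$ times a generator, for any $k\in\Z$. Then $L$ has index $12/\gcd(k,12)$, and there are $4\gcd(k,12)$ classes with this value of $p$.
\item Let $M=\R P^7$, with tautological line bundle $\ell$ and $a=w_1(\ell)$. Since $a^6\ne0$, Theorem \ref{exist} shows that $\ell\oplus\ell\oplus\R$ is not the positive bundle of any $\sG$-structure. Indeed every structure has $w=0$, and hence $p=0$. Here $h(0)=4$, $\tau(0)=2$ and $H_4(M;\Z)=0$, so the weights sum to $48\cdot16\cdot2=1536$. As $a^4\ne0$, each weight is 2 by Remarks \ref{rks}. There are thus exactly 768 classes.
\end{enumerate}
\end{Exs}

\begin{thebibliography}{99}

\bibitem{CCS} M. \v Cadek, M. Crabb and T. Sala\v c, \emph{Obstruction theory on 7-manifolds}, arXiv:1811.04666.

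\bibitem{CCV} M. \v Cadek, M. Crabb and J. Van\v zura, \emph{Quaternionic structures}, Topology Appl. \textbf{157} (2010).

\bibitem{CJ} M. Crabb and I. James, \emph{Fibrewise Homotopy Theory}, Springer, 1998.

\bibitem{CG} D. Crowley and S. Goette, \emph{Kreck--Stolz invariants for quaternionic line bundles}, arXiv:1012.5237.

\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{New invariants of $G_2$-structures}, Geom. Topol. \textbf{19} (2015); arXiv:1211.0269.

\bibitem{DW} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a 4-complex}, Ann. of Math. \textbf{69} (1959).

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982).

\bibitem{Ko} U. Koschorke, \emph{Vector Fields and Other Vector Bundle Morphisms: A Singularity Approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{Le} H.-V. L\^e, \emph{Manifolds admitting a $\widetilde G_2$-structure}, preprint, 2007.

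\bibitem{M1} L. H. Mayther, \emph{Relative $h$-principles for closed stable forms}, arXiv:2309.08721.

\bibitem{M2} L. H. Mayther, \emph{Topological properties of closed $\sG$, $\mathrm{SL}(3;\mathbb C)$ and $\mathrm{SL}(3;\R)^2$ forms on manifolds}, arXiv:2309.16771.

\bibitem{MK} J. Milnor and M. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960.

\bibitem{Mi} M. Mimura, \emph{The homotopy groups of Lie groups of low rank}, J. Math. Kyoto Univ. \textbf{6} (1967).

\bibitem{Te} P. Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993).

\bibitem{Th} E. Thomas, \emph{Fields of tangent $k$-planes on manifolds}, Invent. Math. \textbf{3} (1967).

\bibitem{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, Princeton Univ. Press, 1962.

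\end{thebibliography}

\end{document}
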